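\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sW}{\mathsf W}
\newcommand{\sP}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\RSV}{\mathcal R_{\rm SV}}

\title{The $K$-User DM Broadcast Channel with Two Groupcast Messages: Dependent Rate-Splitting and the Capacity Region of the Combination Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An inner bound is obtained for the $K$-receiver discrete memoryless broadcast channel with two groupcast messages. The sub-messages of each message may be statistically dependent, and their dependence is described by a polymatroid. The bound contains that of Salman and Varanasi, and the inclusion can be strict. With a single coding distribution, it gives the capacity region of every combination network for every pair of groupcast messages. This characterization involves two almost entropic polymatroids, but it reduces to a linear program in two broad cases. Let $L_1$ and $L_2$ be the numbers of receivers that want only the first and only the second message; any number of receivers may want both. The first case is $L_1,L_2\le4$, with arbitrary connections. The second allows any $L_1,L_2$, provided that the receivers in each of these two groups see arcs of some circular ordering of the links. Two exact thresholds follow. The Salman--Varanasi bound is tight for all combination networks if and only if $\max\{L_1,L_2\}\le2$, which answers their two open questions and disproves their conjecture for three common receivers. The linear program is tight for all combination networks if and only if $\max\{L_1,L_2\}\le4$.
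\end{abstract}

\section{Introduction}

We consider a $K$-receiver discrete memoryless broadcast channel (DM BC) that carries two independent messages, each wanted by an arbitrary group of receivers. A receiver that wants both messages is called private. The remaining, common, receivers form two groups of sizes $L_1$ and $L_2$, according to the message they want. The messages are nested if one of these groups is empty.

For two receivers and nested messages, superposition coding is optimal \cite{KM}. With three receivers, rate-splitting and indirect decoding already improve on it \cite{NEG}. Salman and Varanasi \cite[Theorem 1]{SV} combined these techniques in an inner bound for any $K$ and any two groups, and Romero and Varanasi \cite{RV} gave a general bound that includes binning. For two receivers with private messages, Marton's bound has recently been shown to be suboptimal \cite{HLL}, and the capacity region has been characterized with stationary auxiliary variables of unbounded cardinality \cite{SS}.

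The combination network \cite{NY} is the standard test case for groupcasting bounds. It is a bank of noiseless links, each seen by some subset of the receivers. Its capacity region is known for $K\le3$ \cite{GT}. For general $K$, Saeedi Bidokhti, Prabhakaran and Diggavi \cite{BPD} found it for nested messages with at most three common receivers. The case $L_1=L_2=1$ is \cite[Theorem 4]{SV}, and \cite{Diamond} extends it to four messages, still with only two receivers that do not want everything.

The paper \cite{SV} ends by asking whether its inner bound gives the capacity region of the combination network for any two nested messages and, more generally, for any two groupcast messages. It also conjectures that the answer is positive for nested messages with three common receivers.

\subsection{Main Contributions}

Theorem \ref{th:inner} enlarges the inner bound of \cite{SV} by replacing the independent pieces of a split message with dependent ones. Theorem \ref{th:cap} shows that the enlarged bound, evaluated at independent uniform link symbols, is the capacity region of the combination network for all $K$ and all two-message sets.

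Implicit descriptions of network capacity regions by entropy functions are known \cite{YYZ}, and the cone they use has an undecidable membership problem \cite{Yashfe}. The useful feature of Theorem \ref{th:cap} is that it \emph{separates the two messages}. Each message has its own polymatroid, and that polymatroid needs to be small only on the link sets of the receivers that do not want the message. The two groups of common receivers can therefore be treated one at a time.

This leads to Theorem \ref{th:lp}, which gives the capacity region as a linear program whenever each group either has at most four members or has a circular-arc structure. The first alternative covers up to eight common receivers. The second places no limit on their number. Neither restricts the private receivers. Theorems \ref{th:two} and \ref{th:four} then determine exactly how many common receivers the bound of \cite{SV} and the linear program can handle: two and four per group, respectively. Beyond the cases of Theorem \ref{th:lp}, our characterization remains implicit.

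Several ideas come from earlier work. The codebook structure and the non-unique decoding are those of \cite{SV}. Dependent sub-messages were used for nested messages in the pre-encoding and block Markov schemes of \cite{BPD}. The circular-arc case rests on positroid envelopes \cite{Post,Oh,KLS}, and Definition \ref{def:tame} is related to the study of maximal matroids in the weak order \cite{JT}. Using a V\'amos-type matroid and the Zhang--Yeung inequality to separate capacity from a polymatroid bound is due to Dougherty, Freiling and Zeger \cite{DFZ}.

Section \ref{sec:model} sets up the model. Section \ref{sec:inner} gives the inner bound and Section \ref{sec:cap} the capacity results. Sections \ref{sec:two} and \ref{sec:four} establish the two thresholds, and Section \ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{System Model and Preliminaries}\label{sec:model}

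\subsection{System Model}

The DM BC has input $X$ and outputs $Y_1,\dots,Y_K$, all over finite alphabets. The messages $M_1,M_2$ are independent and uniform, with rates $R_1,R_2$ in bits. Message $M_k$ is wanted by the receivers in $S_k$, where $S_1\cup S_2=[1:K]$. Write $\bar k=3-k$ and
\[
S_p=S_1\cap S_2,\qquad S_{l_k}=S_k\setminus S_{\bar k},\qquad L_k=|S_{l_k}|.
\]
The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing average error probability.

Let $\sP$ be the set of nonempty subsets of $[1:K]$, ordered by inclusion. For $\sF\subseteq\sP$, put $\sW_j=\{S\in\sF:j\in S\}$ and ${\uparrow}S=\{S'\in\sF:S'\supseteq S\}$. A set $\sG\subseteq\sF$ is an \emph{up-set} if ${\uparrow}S\subseteq\sG$ for every $S\in\sG$. Each $\sW_j$ is an up-set. A \emph{coding distribution} has the form
\begin{equation}\label{eq:dist}
p(q)\prod_{S\in\sF}p(u_S\mid u_{{\uparrow}S\setminus\{S\}},q),
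\end{equation}
with $X$ a function of $(Q,U_\sF)$. For an up-set $\sG\subseteq\sW_j$, define
\[
I_j(\sG)=I(U_{\sW_j\setminus\sG};Y_j\mid U_\sG,Q).
\]

The bound of \cite[Theorem 1]{SV} reads as follows. Choose $\sF\supseteq\{S_1,S_2\}$, a coding distribution, and split rates $R_{k\to S}\ge0$ that vanish unless $S\supseteq S_k$ and satisfy $\sum_{S\in\sF}R_{k\to S}=R_k$. Then $(R_1,R_2)$ is achievable if
\begin{equation}\label{eq:sv}
\sum_{S\in\sW_j\setminus\sG}(R_{1\to S}+R_{2\to S})\le I_j(\sG)
\end{equation}
holds for all up-sets $\sG\subseteq\sW_j$ when $j\in S_p$, and for all such up-sets with $S_k\notin\sG$ when $j\in S_{l_k}$. We write $\RSV$ for the closure of the union of these regions over all choices.

In a \emph{combination network}, $X=(V_S)_{S\in\sP}$ and $Y_j=(V_S)_{S\ni j}$, where $V_S$ has an alphabet of size $2^{C_S}$. We call $N=\{S:C_S>0\}$ the set of links. Receiver $j$ sees the links $A_j=\{S\in N:j\in S\}$, and $C(T)=\sum_{S\in T}C_S$ for $T\subseteq N$.

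\subsection{Just Enough Polymatroid Theory}

A \emph{polymatroid} on a finite set $N$ is a nondecreasing submodular function $f:2^N\to[0,\infty)$ with $f(\emptyset)=0$. We write $f(T\mid T')=f(T\cup T')-f(T')$ and $x^+=\max\{x,0\}$. The polymatroids form a rational polyhedral cone $\Gamma$, so each is a nonnegative combination of integer-valued ones.

Let $\overline\Gamma^*\subseteq\Gamma$ be the closure of the set of functions $T\mapsto H(Z_T)$, where $(Z_e)_{e\in N}$ is a random vector over finite alphabets. Its members are called \emph{almost entropic}. It is a convex cone \cite{ZY97}. Hence it contains all conditional entropy functions, and it contains $f(\cdot\mid T')$ whenever it contains $f$.

We call $f$ \emph{linear} if $f(T)=\dim\sum_{e\in T}\mathcal U_e$ for subspaces $\mathcal U_e$ of some $\mathbb Q^d$. Sums of linear polymatroids are linear, and so is $T\mapsto\one[T\cap B\ne\emptyset]$ for any $B\subseteq N$. Linear polymatroids are almost entropic. To see this, choose integer spanning vectors, reduce them modulo a prime large enough to preserve all ranks, and apply them as linear forms to a uniform random vector.

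\begin{definition}\label{def:tame}
A family $\mathcal A$ of subsets of $N$ is \emph{tame} if, for every integer-valued polymatroid $f$ on $N$, there is a linear polymatroid $f'$ with $f'\ge f$ everywhere and $f'(A)=f(A)$ for all $A\in\mathcal A$.
\end{definition}

\section{A Class of Achievable Rate Regions with Dependent Rate-Splitting}\label{sec:inner}

\begin{theorem}\label{th:inner}
Fix any $\sF\subseteq\sP$, a coding distribution, and two almost entropic polymatroids $f_1,f_2$ on $\sF$. A nonnegative pair $(R_1,R_2)$ belongs to $\mathcal C$ if, for every $j$ and every up-set $\sG\subseteq\sW_j$,
\begin{align}
(R_1-f_1(\sG))^++(R_2-f_2(\sG))^+&\le I_j(\sG), && j\in S_p,\label{eq:in1}\\
R_k-f_k(\sG)&\le\bigl(I_j(\sG)-f_{\bar k}(\sW_j\mid\sG)\bigr)^+, && j\in S_{l_k}.\label{eq:in2}
\end{align}
\end{theorem}

\begin{proof}
The details are in Appendix \ref{app:inner}. Message $M_k$ is mapped to sub-messages indexed by $\sF$, and $f_k(T)$ is the joint entropy rate of those indexed by $T$. The codeword for $S$ is selected by the sub-messages of both messages that are indexed by ${\uparrow}S$. A private receiver searches over message pairs. A common receiver searches over its own message and over the typical values of the interfering sub-messages, which it need not determine uniquely.
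\end{proof}

\begin{remark}[Recovering the earlier bound]
Given split rates, take $f_k(T)=\sum_{S\in T}R_{k\to S}$, the entropy function of independent sub-messages. If $j\in S_k$, then $R_k-f_k(\sG)=f_k(\sW_j\setminus\sG)$. So \eqref{eq:in1} is \eqref{eq:sv}. Inequality \eqref{eq:in2} follows from \eqref{eq:sv} when $S_k\notin\sG$, and its left side is zero when $S_k\in\sG$. Thus the closure of the region of Theorem \ref{th:inner} contains $\RSV$. Section \ref{sec:two} shows that the inclusion can be strict.
\end{remark}

\section{Capacity Regions for the Combination Network}\label{sec:cap}

\subsection{The capacity region for any two groupcast messages}

For a cone $\Lambda$ of polymatroids on $N$, let $\mathcal R(\Lambda)$ be the set of nonnegative pairs $(R_1,R_2)$ for which there exist $f_1,f_2\in\Lambda$ such that, for every $j$ and every $T\subseteq A_j$,
\begin{align}
(R_1-f_1(T))^++(R_2-f_2(T))^+&\le C(A_j\setminus T), && j\in S_p,\label{eq:c1}\\
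(R_k-f_k(T))^++f_{\bar k}(A_j)-f_{\bar k}(T)&\le C(A_j\setminus T), && j\in S_{l_k}.\label{eq:c2}
\end{align}

\begin{theorem}\label{th:cap}
For every combination network and every pair of groupcast messages, $\mathcal C=\mathcal R(\overline\Gamma^*)$. Moreover, the polymatroids can be chosen so that $f_k(T)\le\min\{R_k,C(T)\}$ for all $T$.
\end{theorem}

\begin{proof}
For achievability, apply Theorem \ref{th:inner} with $\sF=N$, constant $Q$, and independent uniform $U_S=V_S$. Then $\sW_j=A_j$ and $I_j(\sG)=C(A_j\setminus\sG)$, so \eqref{eq:c1}--\eqref{eq:c2} imply \eqref{eq:in1}--\eqref{eq:in2}.

For the converse, take a sequence of codes with vanishing error probability and put
\[
f_k^{(n)}(T)=\tfrac1nH(V_T^n\mid M_{\bar k}).
\]
These functions are almost entropic and are at most $\min\{R_k,C(T)\}+o(1)$. The encoder is deterministic and the messages are independent, so
\[
H(V_T^n)=I(V_T^n;M_1)+H(V_T^n\mid M_1)\le I(V_T^n;M_1\mid M_2)+H(V_T^n\mid M_1)=nf_1^{(n)}(T)+nf_2^{(n)}(T).
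\]
Hence, for $T\subseteq A_j$,
\begin{equation}\label{eq:HY}
\tfrac1nH(Y_j^n)\le f_1^{(n)}(T)+f_2^{(n)}(T)+C(A_j\setminus T).
\end{equation}
By Fano's inequality, the left side is at least $R_1+R_2-o(1)$ if $j\in S_p$. If $j\in S_{l_k}$, it is
\[
\tfrac1nI(M_k;Y_j^n)+f_{\bar k}^{(n)}(A_j)\ge R_k+f_{\bar k}^{(n)}(A_j)-o(1).
\]
Pass to a subsequence along which $f_k^{(n)}\to f_k\in\overline\Gamma^*$. Since $f_k\le R_k$, the positive parts in \eqref{eq:c1}--\eqref{eq:c2} are inactive, and both inequalities follow from \eqref{eq:HY}. As $f_k\le C$, the same compactness argument covers limits of achievable pairs.
\end{proof}

\subsection{The capacity region as a linear program}

The region $\mathcal R(\Gamma)$ is an outer bound on $\mathcal C$. It is a polygon, given by a linear program in the values of $f_1$ and $f_2$.

\begin{theorem}\label{th:lp}
Suppose that, for each $k\in\{1,2\}$, at least one of the following holds.
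\begin{itemize}
\item[A.] $L_k\le4$.
\item[B.] After discarding the links seen by at most one, or by at least $L_k-1$, of the receivers in $S_{l_k}$, the remaining links can be placed on a circle so that each receiver in $S_{l_k}$ sees an arc (possibly empty or the whole circle).
\end{itemize}
Then $\mathcal C=\mathcal R(\Gamma)$, for any link capacities and any private receivers. The two groups may use different alternatives and different circles.
\end{theorem}

The proof uses three lemmas on tame families.

\begin{lemma}\label{lem:discard}
Let $A_1,\dots,A_L\subseteq N$, and let $N_0$ be the set of elements that lie in at least $2$ and at most $L-2$ of these sets. If $\{A_i\cap N_0\}$ is tame on $N_0$, then $\{A_i\}$ is tame on $N$.
\end{lemma}

\begin{lemma}\label{lem:k4}
In the edge set of the complete graph on four vertices, the four stars form a tame family. Here a star is the set of three edges at a vertex.
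\end{lemma}

These are proved in Appendices \ref{app:discard} and \ref{app:k4}.

\begin{lemma}\label{lem:arc}
The arcs of a circularly ordered set $N$ form a tame family.
\end{lemma}

\begin{proof}
We use two known results.
\begin{enumerate}
\item[(i)] Let $f$ be an integer-valued polymatroid, and take disjoint sets $B_e$ of size $f(\{e\})$. There is a matroid $\mathcal M$ on $\bigcup_eB_e$ in which $B_T=\bigcup_{e\in T}B_e$ has rank $f(T)$ for every $T$. This is the natural matroid of $f$; see \cite{BCF}.
\item[(ii)] For any matroid $\mathcal M$ on a circularly ordered set, there is a positroid $\mathcal M'$ that has the same rank as $\mathcal M$ on every arc, and every basis of $\mathcal M$ is a basis of $\mathcal M'$. This is the positroid envelope; see \cite{Post,Oh} and \cite[Section 3]{KLS}. Every positroid is representable over $\mathbb Q$, by taking positive rational weights in the parametrization of its cell in \cite{Post}.
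\end{enumerate}
Place the blocks $B_e$ consecutively, in the circular order of $N$, and let $f'(T)$ be the rank of $B_T$ in $\mathcal M'$. Then $f'$ is linear. Independent sets of $\mathcal M$ are independent in $\mathcal M'$, so $f'\ge f$. If $T$ is an arc, then so is $B_T$, and $f'(T)=f(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lp}]
We first show that $\mathcal A_k=\{A_j:j\in S_{l_k}\}$ is tame. Under B, this follows from Lemmas \ref{lem:discard} and \ref{lem:arc}. If $L_k\le3$, the set $N_0$ of Lemma \ref{lem:discard} is empty.

If $L_k=4$, each link of $N_0$ is seen by exactly two of the four receivers, so it corresponds to an edge of the complete graph on them. Given $f$ on $N_0$, define a polymatroid on the edges by evaluating $f$ on all the corresponding links. Apply Lemma \ref{lem:k4}, and assign to each link the subspace of its edge. The resulting linear polymatroid is at least $f$. On each $A_j\cap N_0$ it is at most its value on the star of $j$, which is $f(A_j\cap N_0)$. So $\mathcal A_k$ is tame by Lemma \ref{lem:discard}.

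Now let $f_1,f_2\in\Gamma$ satisfy \eqref{eq:c1}--\eqref{eq:c2}. Write $f_2$ as a nonnegative combination of integer-valued polymatroids, and apply the tameness of $\mathcal A_1$ to each. This gives $f_2'\in\overline\Gamma^*$ with $f_2'\ge f_2$ and $f_2'=f_2$ on $\mathcal A_1$. Obtain $f_1'$ from $f_1$ and $\mathcal A_2$ in the same way.

The left sides of \eqref{eq:c1}--\eqref{eq:c2} are nonincreasing in every polymatroid value that appears, except for the term $f_{\bar k}(A_j)$ with $j\in S_{l_k}$. That term has not changed. Hence $f_1',f_2'$ satisfy the same inequalities, and $\mathcal R(\Gamma)\subseteq\mathcal R(\overline\Gamma^*)=\mathcal C$.
\end{proof}

\begin{remark}[Size of the program]
Call two links equivalent if the same receivers of $S_{l_1}$ see them. Replacing $f_2(T)$ by the value of $f_2$ on all links equivalent to a link of $T$ gives a polymatroid that is no smaller and is unchanged on $\mathcal A_1$. The same can be done for $f_1$ and $S_{l_2}$. It then suffices to impose \eqref{eq:c1}--\eqref{eq:c2} on the largest $T\subseteq A_j$ that meets given classes of the two relations. For $L_1,L_2\le4$, the program thus has a bounded number of variables and $O(K)$ constraints.
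\end{remark}

The following sufficient condition is used in both of the next two sections.

\begin{lemma}\label{lem:test}
Let $f\le C$ be a polymatroid with $R_1+f(A_j)\le C(A_j)$ for all $j$ and $f(A_j)=R_2$ for all $j\in S_2$. Then $(R_1,R_2)\in\mathcal R(\Gamma)$.
\end{lemma}

\begin{proof}
Take $f_1(T)=R_1\one[T\ne\emptyset]$ and $f_2=f$. For $T=\emptyset$, the left sides of \eqref{eq:c1}--\eqref{eq:c2} are at most $R_1+f(A_j)$. For $T\ne\emptyset$, they equal $f(A_j\mid T)\le C(A_j\setminus T)$.
\end{proof}

\section{Is Dependent Rate-Splitting Necessary?}\label{sec:two}

\begin{theorem}\label{th:two}
Fix $L_1,L_2$. Then $\RSV=\mathcal C$ for all combination networks with these numbers of common receivers, and any number of private receivers, if and only if $\max\{L_1,L_2\}\le2$.
\end{theorem}

\subsection{At most two common receivers per group}

Let $(R_1,R_2)\in\mathcal C$, and take $f_1,f_2$ from Theorem \ref{th:cap} with $f_k\le R_k$. Use $\sF=\sP$ and independent uniform $U_S=V_S$. Let $S_{l_1}=\{i,i'\}$, $A=A_i$ and $A'=A_{i'}$. If a receiver is absent, take its link set to be empty; the parts of $M_2$ that involve it then have rate zero. Split $M_2$ with rates
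\begin{align*}
R_{2\to S_2}&=R_2-f_2(A\cup A'), & R_{2\to S_2\cup\{i\}}&=f_2(A\mid A'),\\
R_{2\to S_2\cup\{i,i'\}}&=f_2(A)+f_2(A')-f_2(A\cup A'), & R_{2\to S_2\cup\{i'\}}&=f_2(A'\mid A).
\end{align*}
Put $f_2'(\sG)=\sum_{S\in\sG}R_{2\to S}$. Then $f_2'(\sW_j)=f_2(A_j)$ for $j\in S_{l_1}$, and $f_2'(\sW_j)=R_2$ for $j\in S_2$.

We claim that $f_2'(\sG)\ge f_2(\sG\cap N)$ for every nonempty up-set $\sG$. Note that $S\in\sG$ implies $S\cup S_2\in\sG$, and consider the traces $S\cap\{i,i'\}$ of the members of $\sG$.
\begin{itemize}
\item If the empty trace occurs, then $f_2'(\sG)=R_2$.
\item Otherwise, if both $\{i\}$ and $\{i'\}$ occur, then $\sG\cap N\subseteq A\cup A'$ and $f_2'(\sG)=f_2(A\cup A')$.
\item If exactly one of them occurs, say $\{i\}$, then $\sG\cap N\subseteq A$ and $f_2'(\sG)=f_2(A)$.
\item If neither occurs, then $\sG\cap N\subseteq A\cap A'$, and $f_2'(\sG)\ge f_2(A\cap A')$ by submodularity.
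\end{itemize}
This proves the claim. Split $M_1$ symmetrically. The left side of \eqref{eq:sv} equals $\sum_k(f_k'(\sW_j)-f_k'(\sG))$, which is at most the left side of \eqref{eq:c1} or \eqref{eq:c2} at $T=\sG\cap N$. It is therefore at most $C(A_j\setminus T)=I_j(\sG)$, and $(R_1,R_2)\in\RSV$.

\subsection{Three common receivers in one group}\label{sub:three}

By symmetry, assume $L_1\ge3$. Take $30$ binary links, partitioned into sets $A_1,A_2,A_3$ of size $10$. Receiver $i\in\{1,2,3\}$ sees $A_i$ and wants only $M_1$. Write $i'$ for the cyclic successor of $i$. For each $i$ and each four-element set $T\subset A_i$, a private receiver sees $T\cup A_{i'}$. Any further common receivers, in either group, see all the links. Distinct links are seen by distinct sets of receivers, as the model requires.

Condition B holds for both groups. Lemma \ref{lem:test}, applied to
\[
f(T)=\min\Bigl\{8,\ \sum_{i=1}^3\min\{|T\cap A_i|,4\}\Bigr\},
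\]
and Theorem \ref{th:lp} show that $(6,8)\in\mathcal C$.

Suppose that rate pairs satisfying \eqref{eq:sv} converge to $(6,8)$. The set $\sF$, the coding distribution and the split rates may vary along the sequence. Put $\Theta_i=(Q,U_{\sW_i})$ and $\sigma_i=H(Y_i\mid\Theta_i)$. Let $\alpha_i$ and $\alpha_{ii'}$ be the sums of $R_{2\to S}$ over $\sW_i$ and over $\sW_i\cup\sW_{i'}$. Inequality \eqref{eq:sv} at receiver $i$, with $\sG=\emptyset$, gives
\begin{equation}\label{eq:a1}
R_1+\alpha_i\le10-\sigma_i.
\end{equation}
At the private receiver $j$ that sees $T\cup A_{i'}$, take $\sG=\sW_j\cap(\sW_i\cup\sW_{i'})$. By \eqref{eq:dist}, $U_{\sW_j}$ and $(\Theta_i,\Theta_{i'})$ are independent given $(U_\sG,Q)$. Hence $I_j(\sG)\le H(Y_j\mid\Theta_i,\Theta_{i'})$, and \eqref{eq:sv} gives
\begin{equation}\label{eq:a2}
R_2-\alpha_{ii'}\le\sigma_i-H(Y_i\mid V_T,\Theta_i)+\sigma_{i'}.
\end{equation}
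Let $\beta_i=\alpha_i+\alpha_{i'}-\alpha_{ii'}\ge0$ be the sum of $R_{2\to S}$ over $\sW_i\cap\sW_{i'}$. Combining \eqref{eq:a1} and \eqref{eq:a2},
\begin{equation}\label{eq:a3}
H(Y_i\mid V_T,\Theta_i)+\beta_i\le20-2R_1-R_2=o(1).
\end{equation}
A part of $M_2$ is counted at most twice in $\sum_i\alpha_{ii'}$ unless it is counted in some $\beta_i$. So $\sum_i\alpha_{ii'}\le2R_2+\sum_i\beta_i$. Summing \eqref{eq:a2} over $i$ now yields
\begin{equation}\label{eq:a4}
\sigma_1+\sigma_2+\sigma_3\ge4-o(1).
\end{equation}

On the other hand, among any three binary words of length $10$, some two agree in at least four positions, since in each position some pair agrees. For a random word $Y\in\{0,1\}^{10}$, put $\psi=\sum_{|T|=4}H(Y\mid Y_T)$. If $\psi=0$, then $Y$ takes at most two values and $H(Y)\le1$. So $\psi$ has a positive minimum on the compact set of distributions with $H(Y)\ge7/6$. Consequently there is an absolute constant $\kappa$ such that
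\[
H(Y)\le\tfrac76+\kappa\psi
\]
for every distribution of $Y$. Apply this to $Y_i$ given each value of $\Theta_i$, and average. By \eqref{eq:a3}, $\sigma_i\le7/6+o(1)$ for each $i$, which contradicts \eqref{eq:a4}. Thus $(6,8)\notin\RSV$, and Theorem \ref{th:two} is proved. \hfill$\square$

\begin{remark}[The questions of Salman and Varanasi]
The case $(L_1,L_2)=(3,0)$ disproves the conjecture of \cite{SV} and answers both of its concluding questions negatively. Appendix \ref{app:bin} shows that $(6,8)$ also lies outside the closure of the binning region of \cite[Theorem 3]{RV}, whereas Theorem \ref{th:inner} achieves it. We do not claim that Theorem \ref{th:inner} contains that region for every DM BC.
\end{remark}

\section{Can Four Be Replaced by Five?}\label{sec:four}

\begin{theorem}\label{th:four}
Fix $L_1,L_2$. Then $\mathcal R(\Gamma)=\mathcal C$ for all combination networks with these numbers of common receivers, and any number of private receivers, if and only if $\max\{L_1,L_2\}\le4$.
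\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{th:lp}. For necessity, assume $L_1\ge5$. Take seven links $a,b,c,d,r,s,t$ with capacities $3,3,2,2,1,1,1$, and write sets of links as words. Five receivers that want only $M_1$ see
\[
cdrst,\quad bdr,\quad bcs,\quad ads,\quad acr,
\]
and four private receivers see
\[
acdrs,\quad abrs,\quad bcds,\quad bcdr.
\]
Any further common receivers see all the links. We show that $(2,6)\in\mathcal R(\Gamma)\setminus\mathcal C$.

Represent each of $a,b,c,d$ by two points, each of $r,s$ by one point, and $t$ by none. Among these ten points, any two of the five sets $ab$, $acs$, $adr$, $bcr$, $bds$ share at most two points. They are therefore the nontrivial hyperplanes of a paving matroid of rank four \cite[Section 2.1]{Oxley}. Its rank function is $\rho(B)=\min\{|B|,4\}$, except that $\rho(B)=3$ if $|B|\ge4$ and $B$ lies in one of the five sets. For a set $T$ of links with point set $B$, define $f(T)$ to be the dual rank,
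\[
f(T)=|B|-4+\rho(B^c).
\]
Then $f\le C$. The complements of the five common receivers' point sets are the five hyperplanes. So $f$ takes the values $5,4,4,4,4$ on those receivers, whose capacities are $7,6,6,6,6$. The complements for the private receivers are $b,cd,ar,as$. So $f=6$ on each of them, as well as on the full set of links, and each of these sets has capacity at least $8$. Lemma \ref{lem:test} gives $(2,6)\in\mathcal R(\Gamma)$.

Suppose now that $(2,6)\in\mathcal C$, and let $f=f_2\in\overline\Gamma^*$ be given by Theorem \ref{th:cap}. From $f\le C$, from \eqref{eq:c2} at $T=\emptyset$, and from \eqref{eq:c1} at $T=A_j$,
\begin{gather*}
f(r),f(s)\le1,\qquad f(cdrs)\le5,\qquad f(bdr),f(bcs),f(ads),f(acr)\le4,\\
f(acdrs),f(abrs),f(bcds),f(bcdr)\ge6.
\end{gather*}
Submodularity gives
\[
f(a)\le f(ads)+f(acr)-f(acdrs)\le2,\qquad f(b)\le f(bdr)+f(bcs)-f(bcdrs)\le2.
\]
Since $f(abrs)\ge6$, the function $f$ is additive on the subsets of $\{a,b,r,s\}$, with values $2,2,1,1$ on these four links. Hence $g=f(\cdot\mid rs)\in\overline\Gamma^*$ satisfies
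\begin{equation}\label{eq:g}
g(a)=2,\qquad g(ab)=4,\qquad g(acd),g(bcd)\ge4,\qquad g(cd),g(ac),g(ad),g(bc),g(bd)\le3.
\end{equation}
Next, $f(ds)\ge f(bcds)+f(s)-f(bcs)\ge3$. Therefore
\[
f(adrs)\le f(ads)+f(drs)-f(ds)\le1+f(drs),
\]
that is, $g(ad)\le1+g(d)$. In the same way, $f(cr)\ge f(bcdr)+f(r)-f(bdr)\ge3$ gives $g(ac)\le1+g(c)$. Thus
\[
6\le g(acd)+g(a)\le g(ac)+g(ad)\le2+g(c)+g(d),
\]
so $g(c)+g(d)\ge4$.

The Zhang--Yeung inequality \cite{ZY98} states that
\[
2I(c;d)\le I(a;b)+I(a;cd)+3I(c;d\mid a)+I(c;d\mid b)
\]
for any four random variables. Every almost entropic $g$ therefore satisfies
\[
2g(c)+2g(d)+g(a)+g(ab)+4g(acd)+g(bcd)\le3g(cd)+3g(ac)+3g(ad)+g(bc)+g(bd).
\]
By \eqref{eq:g} and $g(c)+g(d)\ge4$, the left side is at least $34$ and the right side is at most $33$. This is a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conc}

Allowing dependence among sub-messages gives an inner bound for two groupcast messages that is tight on every combination network. Because the resulting description separates the two messages, the difficulty of a network is governed by each group of common receivers on its own. Independent splitting suffices for two receivers per group, and a linear program gives the capacity region for four. Neither number can be increased. With circular-arc connections, the linear program is exact for any number of receivers.

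It remains open to characterize all tame families. The proof of Theorem \ref{th:lp} applies whenever both groups are tame, so each new tame family gives a new class of networks with a polygonal capacity region.

\begin{appendices}

\section{Proof of Theorem \ref{th:inner}}\label{app:inner}

We use the typicality conventions of \cite{EGK}. Fix $\delta>0$ and $0<\eta<\delta/4$. Choose random vectors $Z_k=(Z_{k,S})_{S\in\sF}$ over finite alphabets with $|H(Z_{k,T})-f_k(T)|\le\eta$ for all $T$. Let $M_k$ take $\lceil2^{n(R_k-\delta)}\rceil$ values, so that it has at most $2^{n(R_k-\delta)}$ wrong values. Below, $\epsilon'$ denotes quantities that vanish with the typicality parameter.

\emph{Encoding.} Independently for each $k$ and $m_k$, draw $z_k^n(m_k)$ i.i.d.\ according to $Z_k$. A \emph{label} is a pair $z=(z_1^n,z_2^n)$, and $z_T$ denotes its components indexed by $T\subseteq\sF$. Draw $q^n$ i.i.d. Then, taking larger sets $S$ first, draw one codeword $u_S^n(z_{{\uparrow}S})$ for every possible value of $z_{{\uparrow}S}$. It is drawn symbol by symbol from $p(u_S\mid u_{{\uparrow}S\setminus\{S\}},q)$, given $q^n$ and the codewords $u_{S'}^n(z_{{\uparrow}S'})$ with $S'\supsetneq S$. Different draws are conditionally independent. The message pair determines the label $(z_1^n(m_1),z_2^n(m_2))$, whose codewords determine $x^n$ symbol by symbol.

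\emph{Decoding.} Call $z_{\sW_j}$ \emph{consistent} if each of its two components is typical and its codewords are jointly typical with $(q^n,y_j^n)$. A private receiver looks for the unique message pair whose label is consistent. A receiver in $S_{l_k}$ looks for the unique $m_k$ such that $z_{k,\sW_j}^n(m_k)$, together with some value of $z_{\bar k,\sW_j}^n$, is consistent.

\emph{Error analysis.} With probability tending to one, the true label $z$ is consistent at every receiver. Condition on such a label, on its codewords, on $q^n$ and on the outputs. For a competing label $z'_{\sW_j}$, define its agreement set
\[
\sG=\{S\in\sW_j:z'_{{\uparrow}S}=z_{{\uparrow}S}\}.
\]
This is an up-set, and $z'_\sG=z_\sG$. We use three estimates.
\begin{enumerate}
\item The codewords of $z'$ indexed by $\sG$ are the true ones. The others are different codebook entries, and by \eqref{eq:dist} their conditional law is $\prod_tp(u_{\sW_j\setminus\sG,t}\mid u_{\sG,t},q_t)$. By the joint typicality lemma, $z'$ is consistent with probability at most $2^{-n(I_j(\sG)-\epsilon')}$.
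\item For a wrong $m_k'$, the probability that $z_{k,\sG}^n(m_k')$ equals the true, typical, sequence is at most $2^{-n(f_k(\sG)-\eta-\epsilon')}$. These events are independent across $k$ and independent of the codewords.
\item At most $2^{n(f_{\bar k}(\sW_j\mid\sG)+2\eta+\epsilon')}$ typical values of $z_{\bar k,\sW_j}^n$ agree with the true one on $\sG$.
\end{enumerate}
At a private receiver, consider the errors with agreement set $\sG$ in which exactly the messages indexed by $J\subseteq\{1,2\}$, $J\neq\emptyset$, are wrong. By the first two estimates, their probability is at most $2^{-n\theta}$, where
\[
\theta=I_j(\sG)+\sum_{k\in J}(f_k(\sG)-R_k+\delta)-2\eta-\epsilon'.
\]
At a receiver in $S_{l_k}$, first take a union bound over the wrong $m_k'$. Given agreement on $\sG$, bound the probability that a consistent completion exists by the smaller of $1$ and the union bound from the first and third estimates. The exponent is
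\[
\theta=f_k(\sG)-R_k+\delta+\bigl(I_j(\sG)-f_{\bar k}(\sW_j\mid\sG)\bigr)^+-3\eta-\epsilon'.
\]
By \eqref{eq:in1} and \eqref{eq:in2}, both exponents are at least $\delta-3\eta-\epsilon'$, which is positive for small $\epsilon'$. There are finitely many choices of $j,\sG,J$, so the average error probability vanishes. Letting $\delta\to0$ completes the proof. \hfill$\square$

\section{Proof of Lemma \ref{lem:discard}}\label{app:discard}

Let $f$ be an integer-valued polymatroid. Let $N^+$ be the set of elements lying in at least $L-1$ of the sets, and put $N_i^+=N^+\setminus A_i$. Then $N_i^+\subseteq A_k$ for all $k\ne i$. Define
\[
a_i=f(N_i^+\mid A_i),\qquad c=f(N^+)-\sum_ia_i,\qquad g=f(\cdot\mid N^+).
\]
Given $T$, adjoin to it, one at a time, the sets $N_i^+$ for which $T\subseteq A_i$. When $N_i^+$ is adjoined, the current set lies inside $A_i$, so $f$ increases by at least $a_i$. Therefore
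\begin{equation}\label{eq:d1}
f(T)\le f(T\cup N^+)-\sum_{i:\,T\subseteq A_i}a_i=g(T)+c+\sum_ia_i\one[T\not\subseteq A_i].
\end{equation}
Taking $T=\emptyset$ shows that $c\ge0$. Equality holds for $T=A_k$, because $f(A_k\cup N^+)-a_k=f(A_k)$.

Each element outside $N^+\cup N_0$ lies in at most one of the sets. Let $N_i^-$ consist of those in $A_i$, and $N_0^-$ of those in no set. Put $b_0=g(N_0^-)$ and $b_i=g(N_i^-\mid A_i\cap N_0)$ for $i\ge1$. Define
\[
\overline T=(T\cap N_0)\cup\bigcup_{i\ge1:\,T\cap N_i^-\ne\emptyset}(A_i\cap N_0).
\]
Since $g(N^+)=0$, monotonicity and submodularity give
\begin{equation}\label{eq:d2}
g(T)\le g(\overline T)+\sum_{i\ge0}b_i\one[T\cap N_i^-\ne\emptyset].
\end{equation}
For $T=A_k$ we have $\overline T=A_k\cap N_0$, and equality holds.

By hypothesis, there is a linear $g'\ge g$ on $N_0$ that equals $g$ on each $A_i\cap N_0$. The function $T\mapsto g'(\overline T)$ is linear on $N$: keep the subspaces on $N_0$, assign to each element of $N_i^-$, $i\ge1$, the sum of the subspaces of $A_i\cap N_0$, and assign zero to all other elements. Hence
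\[
f'(T)=g'(\overline T)+\sum_{i\ge0}b_i\one[T\cap N_i^-\ne\emptyset]+c\,\one[T\ne\emptyset]+\sum_ia_i\one[T\not\subseteq A_i]
\]
is linear. By \eqref{eq:d1} and \eqref{eq:d2}, $f'\ge f$, with equality on every $A_k$. \hfill$\square$

\section{Proof of Lemma \ref{lem:k4}}\label{app:k4}

We first record a way to produce linear polymatroids.

\begin{lemma}\label{lem:quot}
Let $h_0$ be linear, let $B_1,\dots,B_m$ be nonempty sets, and let $t_1,\dots,t_m$ be nonnegative integers. If
\[
G(T)=h_0(T)-\sum_{i=1}^mt_i\one[B_i\subseteq T]
\]
is nonnegative for all $T$, then $T\mapsto\min_{T'\supseteq T}G(T')$ is a linear polymatroid.
\end{lemma}

\begin{proof}
Let $G_i$ include only the first $i$ subtracted terms, and put $h_i(T)=\min_{T'\supseteq T}G_i(T')$. Then
\[
h_i(T)=\min\{h_{i-1}(T),\ h_{i-1}(T\cup B_i)-t_i\}.
\]
Also $h_{i-1}(B_i)-t_i\ge\min G\ge0$. Suppose that $h_{i-1}$ is linear, and choose a generic $t_i$-dimensional subspace of the span of $B_i$. It meets the span of $T$ in dimension $(t_i+h_{i-1}(T)-h_{i-1}(T\cup B_i))^+$. Taking the quotient by this subspace therefore represents $h_i$.
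\end{proof}

Let $E$ be the edge set, $E_i$ the star at vertex $i$, and $\Delta_i=E\setminus E_i$ the opposite triangle. Given an integer-valued polymatroid $f$, put
\[
\nu(T)=\sum_{e\in T}f(\{e\})-f(T),\qquad \nu_i=\nu(E_i).
\]
The function $\nu$ is nondecreasing and supermodular, and it vanishes on sets with at most one edge.

\emph{Step 1: five inequalities.} The following hold under every relabeling of the vertices:
\begin{align}
\nu_1+\nu_2&\le\nu(E\setminus\{34\}),\label{eq:k1}\\
\nu_1+\nu_2+\nu_3&\le\nu(E)+\nu(\{13,23\}),\label{eq:k2}\\
\nu_1+\nu_2+\nu_3+\nu_4&\le\nu(E)+\nu(\{13,14,23,24\}),\label{eq:k3}\\
\nu_1+\nu_2+\nu_3+2\nu_4&\le2\nu(E),\label{eq:k4}\\
2(\nu_1+\nu_2+\nu_3+\nu_4)&\le3\nu(E)+\nu(\{12,34\}).\label{eq:k5}
\end{align}
Inequality \eqref{eq:k1} is supermodularity for two stars, which share a single edge. Applying supermodularity to $E\setminus\{34\}$ and $E_3$ then gives \eqref{eq:k2}. Applying it to $E\setminus\{34\}$ and $E\setminus\{12\}$ gives \eqref{eq:k3}. For \eqref{eq:k4}, add
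\[
\nu_2+\nu_4\le\nu(E\setminus\{13\})\quad\text{and}\quad\nu_1+\nu_3+\nu_4\le\nu(E)+\nu(\{13,34\}),
\]
and use $\nu(E\setminus\{13\})+\nu(\{13,34\})\le\nu(E)$. For \eqref{eq:k5}, add \eqref{eq:k1} for the vertex pairs $13,24,14,23$, and apply supermodularity three times.

\emph{Step 2: choice of parameters.} Define the integers
\begin{gather*}
D=\Bigl(\sum_i\nu_i-\nu(E)\Bigr)^+,\qquad v_i=(D-\nu_i)^+,\qquad n_i=(\nu_i-D)^+,\\
w=\sum_iv_i-D,\qquad c=w^+,\qquad b=(-w)^+,\qquad a_i=v_i-c.
\end{gather*}
Any three of the $v_i$ have sum at most $D$. This is clear if at most one of the three is positive. It follows from \eqref{eq:k1} and monotonicity if two are positive, and from \eqref{eq:k4} if all three are. Hence $w\le v_i$, so $a_i\ge0$ for every $i$. The definitions also give
\begin{equation}\label{eq:id}
D=3c+b+\sum_ia_i,\qquad \nu_i=D-v_i+n_i.
\end{equation}
We need the following bounds, again under every relabeling:
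\begin{equation}\label{eq:bd}
v_4\le\nu(\{13,23\}),\qquad D\le\nu(\{13,14,23,24\}),\qquad c\le\nu(\{12,34\}).
\end{equation}
If $v_4>0$, then $v_4=\nu_1+\nu_2+\nu_3-\nu(E)$, so the first bound is \eqref{eq:k2}. The second follows from \eqref{eq:k3}. If $c>0$, then every $v_i$ is positive and $c=2\sum_i\nu_i-3\nu(E)$, so the third is \eqref{eq:k5}.

\emph{Step 3: a lower bound on $\nu$ that is exact on the stars.} Take four lines in general position in the rational projective plane, and represent the edge $ij$ by the intersection of lines $i$ and $j$. The resulting linear rank function is $\rho(T)=\min\{|T|,3\}$, except that $\rho(E_i)=2$. Define
\[
\mu(T)=c(|T|-1)^++\sum_ia_i(|T\cap\Delta_i|-1)^++b(|T|-\rho(T))+\sum_in_i\one[E_i\subseteq T].
\]
There are eleven graphs on four vertices, up to relabeling. Using \eqref{eq:id} and $v_i=c+a_i$, we obtain the following values.
\[
\begin{array}{l|l|l}
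T&\mu(T)&\text{why }\mu(T)\le\nu(T)\\\hline
\emptyset,\ \{12\}&0&\nu\ge0\\
\{12,34\}&c&\text{\eqref{eq:bd}}\\
\{13,23\}&v_4&\text{\eqref{eq:bd}}\\
\{12,13,23\}&2v_4&\{12,13\}\cup\{13,23\}\\
\{12,23,34\}&v_4+v_1&\{12,23\}\cup\{23,34\}\\
E_1&\nu_1&\text{equality}\\
\{13,14,23,24\}&D&\text{\eqref{eq:bd}}\\
E_1\cup\{23\}&\nu_1+v_4&E_1\cup\{12,23\}\\
E\setminus\{34\}&\nu_1+\nu_2&\text{\eqref{eq:k1}}\\
E&\sum_i\nu_i-D&\text{definition of }D
\end{array}
\]
Where the last column shows a union, its two sets share exactly one edge, and the bound follows from supermodularity and \eqref{eq:bd}. Thus $\mu\le\nu$, with equality on the stars.

\emph{Step 4: the linear polymatroid.} Put $G(T)=\sum_{e\in T}f(\{e\})-\mu(T)$. By Step 3, $G\ge f\ge0$, with $G=f$ on the stars. Expanding $\mu$ gives
\[
G(T)=c\,\one[T\ne\emptyset]+\sum_ia_i\one[T\cap\Delta_i\ne\emptyset]+b\rho(T)+\sum_{e\in T}p_e-\sum_in_i\one[E_i\subseteq T],
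\]
where $p_e=f(\{e\})-c-b-\sum_{i:\,e\in\Delta_i}a_i$. The first three terms and the terms with $p_e\ge0$ add up to a linear polymatroid. Each term with $p_e<0$ equals $-|p_e|\,\one[\{e\}\subseteq T]$. By Lemma \ref{lem:quot}, $f'(T)=\min_{T'\supseteq T}G(T')$ is linear. Since $f$ is nondecreasing, $f\le f'\le G$. Hence $f'=f$ on the stars. \hfill$\square$

\section{Binning Does Not Help in Section \ref{sub:three}}\label{app:bin}

The region of \cite[Theorem 3]{RV} allows an arbitrary $p(u_\sF)$, with constant $Q$, and any order on $\sF$ contained in set inclusion. It adds an excess rate $r_S\ge0$ to each summand in \eqref{eq:sv}, and imposes \eqref{eq:sv} for all up-sets at all receivers. It also requires, for every up-set $\sG$,
\[
r(\sG):=\sum_{S\in\sG}r_S\ \ge\ \gamma(\sG):=\sum_{S\in\sG}H(U_S\mid U_{{\uparrow}S\setminus\{S\}})-H(U_\sG).
\]
The function $\gamma$ is nonnegative and nondecreasing on up-sets, because conditioning reduces entropy. Hence, for up-sets $\sG,\sG'$,
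\begin{equation}\label{eq:gam}
I(U_\sG;U_{\sG'}\mid U_{\sG\cap\sG'})=\gamma(\sG\cup\sG')+\gamma(\sG\cap\sG')-\gamma(\sG)-\gamma(\sG')\le r(\sG\cup\sG').
\end{equation}

Suppose that rate pairs in this region converge to $(6,8)$. Each private receiver $j$ satisfies
\[
R_1+R_2+r(\sW_j)\le I(U_{\sW_j};Y_j)\le14.
\]
So $r(\sW_j)=o(1)$ and $H(Y_j\mid U_{\sW_j})=o(1)$. Put $\Omega=\bigcup_{j\in S_p}\sW_j$. Then $r(\Omega)=o(1)$. Also $H(X\mid U_\Omega)=o(1)$, since every link is seen by a private receiver.

Redefine $\Theta_i=U_{\sW_i\cap\Omega}$ and $\sigma_i=H(Y_i\mid\Theta_i)$. By \eqref{eq:gam},
\[
I(U_{\sW_i};Y_i\mid\Theta_i)\le I(U_{\sW_i};U_\Omega\mid\Theta_i)+o(1)\le r(\sW_i)+o(1).
\]
The constraint $R_1+\alpha_i+r(\sW_i)\le I(U_{\sW_i};Y_i)$ therefore implies \eqref{eq:a1} up to $o(1)$. For $\sG=\sW_j\cap(\sW_i\cup\sW_{i'})$ with $j\in S_p$, inequality \eqref{eq:gam} also gives
\[
I(U_{\sW_j};\Theta_i,\Theta_{i'}\mid U_\sG)\le r(\Omega)=o(1),
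\]
so \eqref{eq:a2} holds up to $o(1)$. The rest of the argument in Section \ref{sub:three} uses only these two inequalities and gives the same contradiction. \hfill$\square$

\end{appendices}

\end{document}
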